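\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dGV}{\delta^{(\mathrm{GV})}}
\renewcommand{\Pr}{\mathbb P}

\title{A short proof that a linear time encodable code and\\ its linear time encodable dual approach the GV bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brehm and Resch constructed binary codes of rate $1/2$ that, together with their duals, have linear size encoders and distance within $\eps$ of the Gilbert--Varshamov bound. Their encoder repeats the message and then alternates prefix sums with discrete derivatives, permuting at random before each step.

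We give a short, self-contained proof of their theorem, for the same codes and with their bound on the failure probability. It uses one counting bound, valid for every invertible map, and one Chernoff bound for the prefix sum. It needs no spectral shape functions and no previously constructed good code. It also shows that $\lceil 200/\eps\rceil$ rounds suffice, whereas the original proof gave no bound on this number.
\end{abstract}

\section{Introduction}

A binary linear code is a subspace $\cC\le\F_2^n$. Its \emph{rate} is $\dim(\cC)/n$, and its \emph{distance} is the smallest fraction of ones in a nonzero codeword. At rate $1/2$, the \emph{Gilbert--Varshamov (GV) bound} promises distance
\[
 \dGV:=h^{-1}(1/2)\approx 0.11\ ,
\]
where $h$ is the binary entropy function on $[0,1/2]$. A random subspace comes close to this distance, and so does its \emph{dual} $\cC^\perp$, the space of vectors orthogonal to $\cC$. Cryptographic applications also call for cheap encoding of both codes, which a random subspace does not offer. Here cost is the size of a Boolean circuit with gates of fan-in $2$, and the goal is size $O(n)$.

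\subsection{Our results}

We give a new proof of the following theorem of Brehm and Resch~\cite{BR}.

\begin{theorem}\label{thm:informal}
Let $\eps>0$. At every sufficiently large even length $n$ there is a linear code $\cC\le\F_2^n$ of rate $1/2$ such that each of $\cC$ and $\cC^\perp$
\begin{itemize}
 \item has distance at least $\dGV-\eps$, and
 \item has an encoding circuit of size $O_\eps(n)$.
\end{itemize}
\end{theorem}

We prove it in its precise form \cite[Theorem~3.1]{BR}, which says that for a suitable $m=m(\eps)$ the random $R(DA)^m$ and $R(AD)^m$ codes form such a pair, except with probability $n^{1/2-m/4}$. Theorem~\ref{thm:main} below gives failure probability $n^{-m/4}$ for every fixed $m\ge 200/\eps$.

The idea is to follow one message through the encoder. Suppose that at \emph{some} moment its weight is close to $n/2$. The next permutation makes it uniform on nearly $2^n$ vectors, on the exponential scale. All later steps are invertible, so they cannot concentrate this distribution, and the usual GV union bound applies. It remains to show that every nonzero message gets close to weight $n/2$ at least once. Each run of three steps ``accumulate, differentiate, accumulate'' gives it a fresh chance, and a constant number of chances suffices.

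\subsection{Related work}

Repeat-accumulate codes are due to Divsalar, Jin and McEliece~\cite{DJM}, who computed the weight transition probabilities of the accumulator. Pfister and Siegel~\cite{PS} iterated the accumulator, treated the weight as a Markov chain, and obtained the GV bound in the limit of many rounds. For a constant number of rounds, linear distance was established in~\cite{Pfister,BMS,KZKC}, and Ravazzi and Fagnani~\cite{RF} proved that this distance tends to the GV bound.

The codes studied here, and their duality, come from~\cite{BR}, where Couteau is thanked for the construction. That paper compares the exponent of the expected weight enumerator (the \emph{spectral shape function}) with the one for iterated accumulators, and then invokes~\cite{RF}. Weights near $0$ and $n$ require a further case analysis for each of the two codes. We keep its first moment approach and its division into middle and boundary weights. However, our middle range is a narrow window around $n/2$, and it may be visited at any stage. This removes the need for the comparison and for~\cite{RF}, and one argument covers both codes. For small $m$ the comparison in~\cite{BR} gives more information, and we do not recover the numerical distances reported there.

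The simplest earlier proof of Theorem~\ref{thm:informal} known to us is by Brehm, Ishai and Resch~\cite{BIR}. They use different codes, and obtain general rates and fields, systematic encoders and exponentially small failure probability. Their deduction uses the transposition principle and the XOR lemma, and is short once one has the linear uniform output families of Druk and Ishai~\cite{DI}. Following~\cite{IKOS}, those families are assembled from a linear time encodable good code such as Spielman's~\cite{Spielman}, small random maps, and an extractor for bit-fixing sources. The proof below uses none of these components and starts from the definition of a prefix sum.

Zhang~\cite{Zhang} recently combined accumulation and derivative rounds with a quantum outer code to approach the GV bound for CSS codes, working from a bound on the outer weight enumerator. We have not compared those estimates with ours in detail.

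Our two basic tools are not new. Lemma~\ref{lem:spread} is the familiar fact that bijections preserve min-entropy. Lemma~\ref{lem:acc} is a tail version of an estimate of Pfister~\cite[Corollary~3.4.2]{Pfister}. We derive it from the gaps between ones, which underlie the formula of~\cite{DJM} (see~\cite{Khab} for a gap argument over large fields), and the standard proof of the hypergeometric tail bound~\cite{Chvatal}. Our contribution is to show that these two tools suffice.

\subsection{Future directions}

We have not optimized the number of rounds, and the computations in~\cite{BR} suggest that far fewer are needed. It would be useful to have an equally short analysis that is sharp for four or five rounds.

\subsection{Organization}

Section~\ref{sec:prelims} defines the codes and proves the two tools. Section~\ref{sec:strategy} splits the failure probability into two terms, which are bounded in Sections~\ref{sec:middle} and~\ref{sec:edge}.

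\section{Preliminaries}\label{sec:prelims}

The length $n$ is always even. We write $|x|$ for the number of ones in $x\in\F_2^n$, and
\[
 V(x):=\binom{n}{|x|}
\]
for the number of vectors of that weight. For an integer $w\le n/2$, call $x$ \emph{$w$-balanced} if $w\le|x|\le n-w$. In that case $V(x)\ge\binom nw$. The symbols $\Pi,\Pi_1,\Pi_2,\dots$ denote independent, uniformly random $n\times n$ permutation matrices.

We use the textbook estimate $\binom na\le(en/a)^a$ and, for fixed $p\in(0,1/2]$,
\[
 \sum_{i\le pn}\binom ni\le 2^{h(p)n}\ ,\qquad
 \binom n{\lfloor pn\rfloor}=2^{h(p)n-o(n)}\ ,\qquad
 h(p)\ge4p(1-p)\ .
\]

\begin{lemma}\label{lem:spread}
Fix $x\in\F_2^n$ and $S\subseteq\F_2^n$. If $M$ is a random invertible matrix independent of $\Pi$, then $\Pr[M\Pi x\in S]\le|S|/V(x)$.
\end{lemma}
\begin{proof}
Condition on $M$. The vector $\Pi x$ is uniform on $V(x)$ vectors, at most $|S|$ of which lie in $M^{-1}S$.
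\end{proof}

\subsection{The accumulator}

The \emph{accumulator} $A$ is given by $(Ax)_i=x_1+\dots+x_i$. Its inverse is the \emph{discrete derivative} $D$, given by $(Dx)_1=x_1$ and $(Dx)_i=x_{i-1}+x_i$ for $i>1$. The next lemma holds because $|A\Pi x|$ is distributed as the median of $|x|$ random positions.

\begin{lemma}\label{lem:acc}
Let $|x|=a\ge1$, let $1\le w\le n/2$ be an integer, and put $\beta=w/n$. Then
\[
 \Pr[A\Pi x\text{ is not $w$-balanced}]\le2\big(4\beta(1-\beta)\big)^{\lceil a/2\rceil}\ .
\]
\end{lemma}
\begin{proof}
Put $c=\lceil a/2\rceil$. Let $s_1<\dots<s_a$ be the positions of the ones of $\Pi x$, and set $s_0=0$ and $s_{a+1}=n+1$. The gaps $g_i=s_{i+1}-s_i$ form a uniformly random sequence of $a+1$ positive integers with sum $n+1$, so reordering them does not change their joint distribution. Therefore
\[
 |A\Pi x|=g_1+g_3+\dots+g_{2c-1}
 \quad\text{is distributed as}\quad
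 g_0+g_1+\dots+g_{c-1}=s_c\ .
\]
If $s_c<w$ or $s_c>n-w$, then the first $w$ or the last $w$ positions contain at least $c$ ones of $\Pi x$.

Let $Z$ count the ones of $\Pi x$ in a fixed set of $w$ positions. Any $j$ given ones of $x$ all land in this set with probability at most $\beta^j$. So for $\lambda=(1-\beta)/\beta\ge1$,
\[
 \E\lambda^Z=\sum_{j=0}^a(\lambda-1)^j\,\E\binom Zj
 \le\big(1+(\lambda-1)\beta\big)^a\le\big(2(1-\beta)\big)^{2c}\ .
\]
Markov's inequality gives $\Pr[Z\ge c]\le\lambda^{-c}\,\E\lambda^Z\le(4\beta(1-\beta))^c$. Apply this at both ends.
\end{proof}

\subsection{The codes}

Let $F\in\F_2^{n\times n/2}$ write each message bit twice, and let $\cR$ be the set of nonzero vectors in its image. The $R(DA)^m$ and $R(AD)^m$ codes are the images of, respectively,
\begin{align*}
 G&=A\Pi_{2m}D\Pi_{2m-1}\cdots A\Pi_2D\Pi_1F\ ,\\
 H&=D^\top\Pi_{2m}A^\top\Pi_{2m-1}\cdots D^\top\Pi_2A^\top\Pi_1F\ .
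\end{align*}

\begin{proposition}[\cite{BR}]\label{prop:codes}
These codes have rate $1/2$ and are dual to each other. Each has an encoder with $2m(n-1)$ gates, and an encoder of size $O(mn)$ and depth $O(m\log n)$. Dropping the transposes in $H$ does not change the distribution of the distance of its image.
\end{proposition}
\begin{proof}
Let $M$ be the product of the square matrices in $G$. Then $G=MF$ and $H=(M^{-1})^\top F$. Both have rank $n/2$, and $H^\top G=F^\top F=0$.

Let $J$ reverse the order of the coordinates, so that $A^\top=JAJ$ and $D^\top=JDJ$. After substituting these into $H$, the leftmost $J$ preserves weights, and every other $J$ can be absorbed into an adjacent uniform permutation. This proves the last claim.

Repeating and permuting need no gates, while $A$ and $D$ need $n-1$ gates each. The circuit for $D$ has depth $1$. To compute $A$ in size $O(n)$ and depth $O(\log n)$, add the bits in pairs, recursively take prefix sums of the results, and fill in the odd positions with one more layer~\cite{LF}.
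\end{proof}

\section{Proof strategy}\label{sec:strategy}

Theorem~\ref{thm:informal} follows from the next statement.\footnote{The lower bound on $n$ in Theorem~\ref{thm:informal} can even be taken independent of $\eps$. A ball of radius $\dGV n$ has $O(2^{n/2}/\sqrt n)$ points. So once $n$ exceeds an absolute constant, a union bound shows that a random subspace of dimension $n/2$ and its dual both have distance at least $\dGV$ with positive probability. Use such a code at the finitely many lengths not covered by Theorem~\ref{thm:main}, where $n^2=O_\eps(n)$.}

\begin{theorem}\label{thm:main}
Fix $0<\eps\le1/10$ and an integer $m\ge200/\eps$. For all sufficiently large even $n$, with probability at least $1-n^{-m/4}$, the $R(DA)^m$ code and its dual $R(AD)^m$ code both have distance at least $\dGV-\eps$. Each can be encoded in size $2m(n-1)$, or in size $O(mn)$ and depth $O(m\log n)$.
\end{theorem}

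From here on, $n$ is large in terms of $\eps$ and $m$, and implied constants depend only on these two parameters.

\begin{proof}
By Proposition~\ref{prop:codes} and a union bound, it suffices to show that each code, with transposes dropped, fails to have the stated distance with probability $o(n^{-m/4})$. In either code, a repeated message $x\in\cR$ is encoded in $2m$ \emph{steps}
\[
 x^{(0)}=x\ ,\qquad x^{(i)}=T_i\Pi_ix^{(i-1)}\quad(1\le i\le2m)\ ,
\]
where the $T_i$ alternate between $A$ and $D$. All the $x^{(i)}$ are nonzero.

Any four consecutive steps contain three consecutive steps of types $A,D,A$. Among steps $2,\dots,2m-1$ we can therefore fix $\ell=\lfloor(m-1)/2\rfloor$ disjoint such triples, which we call \emph{trials}. A trial \emph{succeeds} if its output is $b$-balanced, where
\[
 b:=\Big\lfloor\frac{1-\sqrt\eps}2\,n\Big\rfloor\ ,
\]
and \emph{fails} otherwise. This choice of $b$ gives
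\begin{equation}\label{eq:b}
 4\,\frac bn\Big(1-\frac bn\Big)\le1-\eps
 \qquad\text{and}\qquad
 \binom nb\ge2^{(1-\eps)n-o(n)}\ .
\end{equation}

Let $B=\{y\in\F_2^n:|y|\le(\dGV-\eps)n\}$. The probability that $B$ contains a nonzero codeword is at most
\[
 \underbrace{\sum_{x\in\cR}\Pr[\text{all trials fail for }x]}_{(*)}
 \ +\
 \underbrace{\sum_{x\in\cR}\Pr[\text{some trial succeeds for $x$, and }x^{(2m)}\in B]}_{(**)}\ .
\]
Proposition~\ref{prop:middle} shows that $(**)$ is exponentially small, and Proposition~\ref{prop:edge} shows that $(*)=o(n^{-m/4})$.
\end{proof}

\section{Bounding $(**)$: vectors for which some trial succeeds}\label{sec:middle}

\begin{proposition}\label{prop:middle}
$(**)\le2^{-\eps n+o(n)}$.
\end{proposition}
\begin{proof}
Since $h'\ge2$ on $(0,1/5]$, we have $|B|\le2^{(1/2-2\eps)n}$. Fix $x$ and a trial, and condition on all permutations up to the end of that trial. If its output is $b$-balanced, then Lemma~\ref{lem:spread}, applied to the remaining steps, shows that $x^{(2m)}\in B$ with probability at most $|B|/\binom nb$. Summing over all $x$ and all trials, and using~\eqref{eq:b},
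\[
 (**)\le2^{n/2}\cdot\ell\cdot\frac{2^{(1/2-2\eps)n}}{2^{(1-\eps)n-o(n)}}=2^{-\eps n+o(n)}\ .\qedhere
\]
\end{proof}

\section{Bounding $(*)$: vectors for which all trials fail}\label{sec:edge}

\subsection{One trial}

We need two bounds for a single trial. The first pays for the union bound over messages, and the second gives the exponent in the failure probability.

\begin{lemma}\label{lem:trial}
On any input $u\ne0$, a trial fails with probability at most $\min\{6V(u)^{-\eps/32},\,3n^{-3/4}\}$.
\end{lemma}
\begin{proof}
Let $a=|u|$. Write the trial as $y=A\Pi_1u$ and $z=D\Pi_2y$, with output $A\Pi_3z$. For any integer $1\le t\le n/8$ we have one estimate for each step.
\begin{enumerate}
 \item By Lemma~\ref{lem:acc}, $y$ is $2t$-balanced except with probability at most $2(8t/n)^{\lceil a/2\rceil}$.
 \item Given any such $y$, Lemma~\ref{lem:spread} shows that $|z|\ge t$ except with probability at most $\sum_{i<t}\binom ni/\binom n{2t}\le2^{-t}$. Here we used $\binom ni\ge2\binom n{i-1}$ for $1\le i\le n/3$.
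 \item Given any such $z$, Lemma~\ref{lem:acc} and~\eqref{eq:b} show that the output is $b$-balanced except with probability at most $2(1-\eps)^{t/2}$.
\end{enumerate}
So the trial fails with probability at most
\begin{equation}\label{eq:trial}
 2(8t/n)^{\lceil a/2\rceil}+3e^{-\eps t/2}\ .
\end{equation}
Taking $t=\lfloor n^{1/4}/8\rfloor$ gives the bound $3n^{-3/4}$.

For the other bound put $r=en/a$, so that $V(u)\le r^a$, and take $t=\lfloor n/(8\sqrt r)\rfloor$. This lies in $[1,n/8]$ because $e\le r\le en$. The first term of~\eqref{eq:trial} is then at most $2r^{-a/4}\le2V(u)^{-1/4}$. Since $\sqrt r\ge\frac e2\ln r$, we also have
\[
 t+1\ge\frac{a\sqrt r}{8e}\ge\frac{a\ln r}{16}\ge\frac{\ln V(u)}{16}\ .
\]
Hence the second term is at most $3e^{\eps/2}V(u)^{-\eps/32}\le4V(u)^{-\eps/32}$.
\end{proof}

\subsection{Many trials}

The first bound of Lemma~\ref{lem:trial} weakens if $V$ drops during the encoding. By Lemma~\ref{lem:spread}, a large drop is itself unlikely.

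\begin{proposition}\label{prop:edge}
$(*)=o(n^{-m/4})$.
\end{proposition}
\begin{proof}
Put $k=\lceil32/\eps\rceil$. Our assumptions on $m$ and $\eps$ give $m>6k+22$, and in particular $k\le\ell$.

Fix $x\in\cR$ and let $S=\{y:V(y)<V(x)^{1/2}\}$. Counting by weight gives $|S|\le(n+1)V(x)^{1/2}$. By Lemma~\ref{lem:spread}, the input of any given trial lies in $S$ with probability at most $(n+1)V(x)^{-1/2}$. Conditioned on all earlier steps, a trial whose input lies outside $S$ fails with probability at most $6V(x)^{-\eps/64}$, by Lemma~\ref{lem:trial}. Therefore
\[
 \Pr[\text{the first $k$ trials fail for }x]
 \le k(n+1)V(x)^{-1/2}+\big(6V(x)^{-\eps/64}\big)^k
 =O(n)\cdot V(x)^{-1/2}\ .
\]
Each of the other $\ell-k$ trials fails with conditional probability at most $3n^{-3/4}$.

It remains to sum over $x$. For $1\le j\le n/2$, the set $\cR$ has $\binom{n/2}j$ vectors of weight $2j$, and $\binom{n/2}j^2\le\binom n{2j}$. Thus $\sum_{x\in\cR}V(x)^{-1/2}\le n/2$, and
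\[
 (*)=O\big(n^{2-\frac34(\ell-k)}\big)\ .
\]
Since $\ell\ge m/2-1$, the exponent is at most $-m/4-(m-6k-22)/8<-m/4$.
\end{proof}

\end{document}
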